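\documentclass[12pt,aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Antisymmetric tensor with spontaneous Lorentz violation: general propagator and the massive modes beyond leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study an antisymmetric 2-tensor in Minkowski spacetime with an arbitrary smooth Lorentz-breaking potential, which may depend on both field invariants. Around any non-null vacuum, localized massive modes are shown to vanish at every order of classical perturbation theory, and two nonperturbative versions of this result are proved. A local second-order constraint establishes the linearization instability suggested by Seifert. We then obtain the propagator in closed form for every potential and every constant background, on or off the vacuum manifold. The anisotropic pole previously regarded as unphysical turns out to be the limit of an unstable mode that couples to conserved currents. Finally, we prove that this kind of instability cannot be removed by reshaping the potential. Unless the potential is flat along the parity-even invariant, every neighborhood of the vacuum contains, for each inertial observer, an open set of backgrounds on which plane waves grow at unbounded rates.
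\end{abstract}

\maketitle

\section{Introduction}

Departures from Lorentz invariance are usually described within the standard model extension \cite{SME}. Since explicit breaking generically conflicts with the Bianchi identities of Riemann geometry \cite{Kost}, much attention has gone to models in which a potential gives a vacuum expectation value to a tensor field. Their excitations include Nambu-Goldstone (NG) modes, which stay on the vacuum manifold, and massive modes, which leave it \cite{BFK}.

For the Kalb-Ramond field $B_{\mu\nu}$ \cite{KR}, this mechanism was developed by Altschul, Bailey and Kosteleck\'y \cite{ABK}. They found that, with natural boundary conditions, the massive modes do not propagate at leading order, and they left the higher orders as an open question. Maluf, Ara\'ujo Filho, Cruz and Almeida \cite{Maluf} computed the vacuum propagator for a quadratic potential of one invariant (see also Ref.~\cite{AP}). It has no massive pole, but it has an anisotropic pole, which was considered unphysical because it decouples from conserved currents.

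Later work concentrated on consistency. Seifert \cite{Seifert} showed that there are three degrees of freedom at generic field values and that the Hamiltonian is singular on the vacuum manifold. He suggested, without proof, that the equations are not linearization stable. The constraints were reexamined with St\"uckelberg fields in Ref.~\cite{Saif}. Potting \cite{Potting} proved that the energy is unbounded below for Lagrange-multiplier potentials, leaving smooth potentials aside. For vector fields, a cubic potential can bound the Hamiltonian, although hyperbolicity fails in part of the field space \cite{Zhu,BPW}. Instabilities of a nonminimally coupled $B_{\mu\nu}$ on a Schwarzschild background were found in Ref.~\cite{Lyu}. Closest to our analysis of the poles, \"Unl\"ut\"urk and Ramazano\u{g}lu \cite{UR} derived the principal symbols of massive 2-forms with quartic interactions and showed that hyperbolicity is lost at finite amplitude. Superluminal propagation near degenerate field values is also known in nonlinear electrodynamics \cite{EP}.

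In this work, the potential is an arbitrary smooth function of both invariants. We answer the question of Ref.~\cite{ABK} for localized classical excitations of a non-null vacuum, and we prove the linearization instability. We then extend the propagator of Ref.~\cite{Maluf} to all potentials and constant backgrounds. Its poles lead to a no-go result valid for every nonzero vacuum value, under a single condition on the potential.

The paper is arranged as follows. Section~\ref{model} presents the model and treats the massive modes in the nonlinear theory. Section~\ref{prop} derives the propagator and analyzes its poles. Section~\ref{concl} summarizes the results, which are labeled (A)--(G) in the text. The metric signature is $(+,-,-,-)$, and $\epsilon_{0123}=1$.

\section{The model and its spectrum beyond leading order\label{model}}

For antisymmetric tensors we write $S\cdot T=S_{\mu\nu}T^{\mu\nu}$ and $(\star T)_{\mu\nu}=\frac12\epsilon_{\mu\nu\alpha\beta}T^{\alpha\beta}$. The operator $\star$ is symmetric with respect to this product, and $\star^2=-1$. With the normalization of Ref.~\cite{Maluf}, the Lagrangian density is
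\begin{equation}
\mathcal L=\frac16H_{\lambda\mu\nu}H^{\lambda\mu\nu}-V(X,Y)+B\cdot J,\qquad
X=\tfrac12B\cdot B,\quad Y=\tfrac12B\cdot\star B,
\end{equation}
where $H_{\lambda\mu\nu}=\partial_\lambda B_{\mu\nu}+\partial_\mu B_{\nu\lambda}+\partial_\nu B_{\lambda\mu}$ and $J^{\mu\nu}$ is a conserved external current. The potential and the fields are assumed smooth. Subscripts on $V$ denote derivatives, and we define
\begin{equation}
\sigma=V_X,\qquad \tau=V_Y,\qquad
W=\begin{pmatrix}V_{XX}&V_{XY}\\V_{XY}&V_{YY}\end{pmatrix},\qquad
F=\sigma B+\tau\star B .
\end{equation}
The equation of motion and its divergence are
\begin{align}
\partial_\lambda H^{\lambda\mu\nu}+F^{\mu\nu}&=J^{\mu\nu},\label{eom}\\
\partial_\mu F^{\mu\nu}&=0.\label{div}
\end{align}

A vacuum is a constant solution $b\neq0$ with $J=0$, and we call its invariants $X_0,Y_0$. Because $\star^2=-1$, the tensors $b$ and $\star b$ are linearly independent, so the vacuum condition is $\sigma=\tau=0$. The functions $\sigma$ and $\tau$ are the nonlinear form of the massive modes. For instance, the potential of Ref.~\cite{Maluf} is
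\begin{equation}
V=\tfrac12\lambda(B\cdot B-b^2)^2=2\lambda(X-X_0)^2,\qquad b^2=b\cdot b,\label{quad}
\end{equation}
and $\sigma=4\lambda(X-X_0)$ is proportional, at first order, to the longitudinal mode defined there.

A tensor is non-null if $(X,Y)\neq(0,0)$. It then has an adapted Lorentz frame in which its only independent components are $B^{01}=e$ and $B^{23}=m$ \cite{ABK}. In this frame $\star$ acts as $(e,m)\mapsto(-m,e)$, and
\begin{equation}
X=m^2-e^2,\qquad Y=2em,\qquad
f\equiv F^{01}=e\sigma-m\tau,\qquad g\equiv F^{23}=m\sigma+e\tau.\label{frame}
\end{equation}
Thus $f=g=0$ is equivalent to $\sigma=\tau=0$. For a non-null vacuum we write $(e,m)=(a,d)$, and in this section we use coordinates adapted to $b$.

Let us first consider perturbation theory. Take a formal solution $B=b+\sum_{n\ge1}\epsilon^nB_n$, with a conserved current $J=\sum_{n\geq1}\epsilon^nJ_n$, and expand $\sigma$, $\tau$ and $F$ in the same way. We assume that each $\sigma_n$ and $\tau_n$ tends to zero at spatial infinity at each time. This holds, in particular, if the $B_n$ do.

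Suppose that $\sigma_k=\tau_k=0$ for all $k<n$, which is true for $n=1$. Then all the interaction terms drop out of $F_n$, leaving $F_n=\sigma_nb+\tau_n\star b$. For non-null $b$, Eq.~\eqref{div} gives
\begin{equation}
\partial_0F_n^{01}=\partial_1F_n^{01}=0,\qquad \partial_2F_n^{23}=\partial_3F_n^{23}=0 .
\end{equation}
Each component is constant along a spatial direction, so it vanishes, and $\sigma_n=\tau_n=0$. If $V=V(X)$, we may also allow $b$ to be null. In that case $b^{\mu\nu}\partial_\mu\sigma_n=0$ makes $\sigma_n$ constant along the image of the matrix $b^{\mu\nu}$. This image has dimension at least two, so it contains a spatial direction, and again $\sigma_n=0$. By induction:

\medskip\noindent\textbf{(A)} \emph{If $b$ is non-null, or if $V=V(X)$, localized massive modes vanish at every order. The field strength obeys $\partial_\lambda H^{\lambda\mu\nu}=J^{\mu\nu}$ to all orders.}\medskip

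For non-null $b$, every formal solution of this free equation occurs. Indeed, the conditions $X=X_0$ and $Y=Y_0$ prescribe $(B_n)_{01}$ and $(B_n)_{23}$ in terms of lower orders. They can be met without changing $H$ by adding $\partial_\mu\Lambda_\nu-\partial_\nu\Lambda_\mu$ to $B_n$, with $\Lambda_0=\Lambda_2=0$, and integrating for $\partial_0\Lambda_1$ and $\partial_2\Lambda_3$. The potential then acts as a nonlinear gauge condition, as it does in vector models when the massive mode is set to zero \cite{BFK,BGPV}.

A formal series could miss nonperturbative solutions, so we now turn to exact ones. Let $V=V(X)$. Equation~\eqref{div} reads
\begin{equation}
B^{\mu\nu}\partial_\mu\sigma=-\sigma\,\partial_\mu B^{\mu\nu}.
\end{equation}
Since $\det(B^{\mu\nu})=Y^2/4$, wherever $Y\ne0$ this has the form $\partial_\mu\sigma=\sigma\theta_\mu$ with a smooth $\theta_\mu$. (Up to sign, $\theta$ is the Lee form of $\star B$ \cite{Lee}.) Along any path, $\sigma$ is multiplied by $\exp\int\theta_\mu dx^\mu$. On a connected region with $Y\neq0$, it is therefore either identically zero or of one strict sign.

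Suppose also that $J=0$ and that the region contains a slice $t=t_0$ on which $B^{01}$ has no zeros and the components of $H$ are square integrable. Choose a plane $x^1=\text{const}$ in the slice on which $H$ is square integrable, as it is on almost every such plane. Let $\zeta\geq0$ be a compactly supported smooth function on the plane, equal to one on the unit disk, and let $\zeta_R(x)=\zeta(x/R)$. The $01$ component of Eq.~\eqref{eom} gives
\begin{equation}
\left|\int\zeta_R\,\sigma B^{01}\,dx^2dx^3\right|
=\left|\int\sum_{i=2,3}H^{i01}\partial_i\zeta_R\,dx^2dx^3\right|
\le\|\nabla\zeta\|_{L^2}\,\|H\|_{L^2(|x|\geq R)} ,
\end{equation}
where we used the scale invariance of $\|\nabla\zeta\|_{L^2}$ in two dimensions. The right side tends to zero as $R\to\infty$, which is impossible if $\sigma B^{01}$ has one strict sign. Hence, with no restriction on the amplitude:

\medskip\noindent\textbf{(B)} \emph{Let $V=V(X)$ and $J=0$, and let $B$ be an exact solution on a connected open region where $Y\neq0$. If the region contains a time slice on which $B^{01}\neq0$ and $H\in L^2$, then $\sigma\equiv0$ in the whole region.}\medskip

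For a general potential there is an exact statement near any non-null vacuum. Below, $|\cdot|$ is the Euclidean norm of the components and $r=|\mathbf x|$. Define
\begin{equation}
\|\partial B\|=\sup\int_0^\infty|\partial B|(x(s))\,ds ,
\end{equation}
where the supremum runs over curves whose tangent $dx/ds$ stays within distance $1/4$ of the coordinate vector $\partial_1$, or of $\partial_2$. Such curves go to spatial infinity and eventually lie in the region $|t|\le r/2$.

This norm is suited to radiation. The bound $|\partial B|\le\epsilon(1+|t|+r)^{-1}(1+||t|-r|)^{-\eta}$, with $\eta>0$, implies $\|\partial B\|=O(\epsilon)$. To see this, let a curve be closest to the origin at $s_0$, at distance $R_0$. The part $|s-s_0|\le12R_0$ contributes at most $24\epsilon$, and on the remainder $r-|t|\ge|s-s_0|/3$, so the integral converges uniformly.

The four Lorentz generators that mix the $01$ and $23$ planes, acting on $b$, span the four mixed components of $B$, because $a^2+d^2\ne0$. By the inverse function theorem, for $B$ near $b$ we can choose an adapted frame $E_0,\dots,E_3$ that depends smoothly on $B$ and equals the coordinate frame at $b$. Then $F=f\,E_0\wedge E_1+g\,E_2\wedge E_3$, and Eq.~\eqref{div} becomes
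\begin{multline}
E_0(f)E_1^\nu-E_1(f)E_0^\nu+E_2(g)E_3^\nu-E_3(g)E_2^\nu\\
=-f\,\partial_\mu(E_0\wedge E_1)^{\mu\nu}-g\,\partial_\mu(E_2\wedge E_3)^{\mu\nu}.
\end{multline}
Let $B$ be a solution on $\mathbb R^4$ with $\sup|B-b|$ small, and let $h=\sup(|f|+|g|)$, which is finite. The components along $E_0$ and $E_3$ give
\begin{equation}
|E_1(f)|\le Ch\,|\partial B|,\qquad |E_2(g)|\le Ch\,|\partial B|,
\end{equation}
with $C$ depending only on $b$. The integral curves of $E_1$ and $E_2$ are complete and belong to the class defined above. If $f$ and $g$ tend to zero along them, integration from an arbitrary point to infinity yields $h\le2C\|\partial B\|\,h$. This forces $h=0$ when $2C\|\partial B\|<1$:

\medskip\noindent\textbf{(C)} \emph{For any potential, conserved current and non-null vacuum, there is $\delta>0$ with the following property. If an exact solution on $\mathbb R^4$ has $\sup|B-b|<\delta$ and $\|\partial B\|<\delta$, and if $\sigma,\tau\to0$ as $r\to\infty$ with $|t|\le r/2$, then $\sigma\equiv\tau\equiv0$.}\medskip

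Two examples show that the hypotheses of (A) are needed. First, massive modes can propagate if they are not localized. A field with only $e(t,x^1)$ and $m(t,x^1)$ solves Eq.~\eqref{eom} exactly, with $J=0$, when
\begin{equation}
V_e=0,\qquad (\partial_0^2-\partial_1^2)m+\tfrac12V_m=0 .
\end{equation}
If $W$ is positive definite at a non-null vacuum, the first equation determines $e(m)$. The second is then a nonlinear Klein-Gordon equation with squared mass
\begin{equation}
\mu^2=\tfrac12\left(V_{mm}-V_{em}^2/V_{ee}\right)>0.\label{mass}
\end{equation}

Second, let $b\propto dx^-\wedge dx^2$ be null, with $x^\pm=(x^0\pm x^1)/\sqrt2$, and let $W$ be invertible. The only components of $F_1$ are $F_1^{+i}$, with $i=2,3$, and they are invertible linear combinations of the $(B_1)_{+i}$. Take
\begin{equation}
B_1=\psi\,dx^2\wedge dx^3+d\left(x^+\phi_i\,dx^i\right),
\end{equation}
where $\psi$ and $\phi_i$ depend on $(x^-,x^2,x^3)$. Then $(B_1)_{+i}=\phi_i$. The tensor $\partial_\lambda H_1^{\lambda\mu\nu}$ has only $+i$ components, given up to sign by $\partial_-\partial_3\psi$ and $\partial_-\partial_2\psi$. The linearized equation therefore fixes $\phi_i$ algebraically for any $\psi$. For compactly supported $\psi$, this is a localized massive excitation moving at the speed of light, so the conclusion of (A) fails already in the linear theory.

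We now examine whether linear solutions approximate exact ones. Let $b$ be non-null and $J=0$, and use indices $A=0,1$ and $i=2,3$. Applying $\partial_i$ to the $\nu=i$ component of Eq.~\eqref{div} gives $\partial_A\partial_iF^{Ai}=0$. Since $b^{Ai}=(\star b)^{Ai}=0$, the second-order part of this equation does not contain $B_2$:
\begin{equation}
\partial_A\partial_i\left[\sigma_1B_1^{Ai}+\tau_1(\star B_1)^{Ai}\right]=0.\label{obstruction}
\end{equation}
The tangent $B_1$ to any smooth family of exact solutions through $b$ must obey this quadratic constraint.

The constraint does not follow from the linearized equation. If $(V_{XX},V_{XY})\neq(0,0)$ at $b$, choose constants $B_1^{01}$ and $B_1^{23}$ for which $\sigma_1\neq0$. Then $F_1$ is constant, and the linearized equation is solved by adding the components
\begin{equation}
(B_1)_{02}=F_1^{01}\,x^1x^2,\qquad (B_1)_{12}=F_1^{23}\,x^1x^3 .
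\end{equation}
We may further add $Z=d\Lambda$, with $\Lambda_A=0$ and $\Lambda_i=\partial_i\chi$ for any function $\chi$. It has $Z_{01}=Z_{23}=0$, so it changes neither $H_1$ nor $F_1$. Because $\star Z$ is divergence free, the left side of Eq.~\eqref{obstruction} changes by
\begin{equation}
-\sigma_1(\partial_0^2-\partial_1^2)(\partial_2^2+\partial_3^2)\chi ,
\end{equation}
which can take any value at a given point. This proves the property suggested in Ref.~\cite{Seifert}:

\medskip\noindent\textbf{(D)} \emph{A non-null vacuum with $(V_{XX},V_{XY})\ne(0,0)$ is linearization unstable. On every open region there are linearized solutions that are not tangent to any smooth family of exact solutions.}

\section{The Kalb-Ramond propagator for a general potential\label{prop}}

To learn what happens where a massive mode is excited, we expand around an arbitrary constant tensor $B$. It is an exact solution in the presence of the constant, and hence conserved, current $J=F$. The background enters the linearized equation without derivatives, so the same calculation gives the frozen-coefficient operator at any point of any solution.

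The bilinear Lagrangian is $\frac12\delta B\cdot\hat{\mathcal O}\,\delta B$, and the propagator is $i\hat{\mathcal O}^{-1}$. In momentum space, define
\begin{equation}
(KT)_{\mu\nu}=p_\mu p^\alpha T_{\alpha\nu}-p_\nu p^\alpha T_{\alpha\mu}.
\end{equation}
Then $K/p^2$ and $P^{(1)}=1-K/p^2$ are the longitudinal and transverse spin projectors. They are exchanged by $\star$, so that
\begin{equation}
K^2=p^2K,\qquad K\star+\star K=p^2\star,\qquad \star^2=-1.\label{algebra}
\end{equation}
Let $U$ be the $6\times2$ matrix with columns $B$ and $\star B$, and let $U^T$ be its adjoint, $U^TT=(B\cdot T,\star B\cdot T)$. Linearizing Eq.~\eqref{eom}, we obtain
\begin{equation}
\hat{\mathcal O}=\hat{\mathcal O}_0-UWU^T,\qquad \hat{\mathcal O}_0=p^2-K-\sigma-\tau\star .
\end{equation}

We invert $\hat{\mathcal O}_0$ first. The algebra \eqref{algebra} gives $\hat{\mathcal O}_0N=\Delta$, where
\begin{equation}
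N=\sigma-\tau\star-K,\qquad \Delta=\sigma p^2-\sigma^2-\tau^2 .
\end{equation}
For each of the three independent transverse tensors $T$, the operator $\hat{\mathcal O}_0$ preserves the span of $T$ and $\star T$ and has determinant $-\Delta$ there. Hence $\det\hat{\mathcal O}_0=-\Delta^3$.

The remaining term has rank at most two, so it can be handled by the Woodbury identity. We introduce the $2\times2$ matrices $G=U^TKU$ and
\begin{equation}
\Gamma=U^TNU=2\sigma\begin{pmatrix}X&Y\\Y&-X\end{pmatrix}-2\tau\begin{pmatrix}Y&-X\\-X&-Y\end{pmatrix}-G .
\end{equation}
From $\hat{\mathcal O}N=\Delta-UWU^TN$ and $\hat{\mathcal O}NU=U(\Delta-W\Gamma)$, together with $\det\hat{\mathcal O}=\det\hat{\mathcal O}_0\,\det(1-W\Gamma/\Delta)$, we find:

\medskip\noindent\textbf{(E)} \emph{For any potential and any constant background,}
\begin{align}
\det\hat{\mathcal O}&=-\Delta\,\det(\Delta-W\Gamma),\label{det}\\
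\hat{\mathcal O}^{-1}&=\frac1\Delta\left[N+NU(\Delta-W\Gamma)^{-1}WU^TN\right],\label{propagator}
\end{align}
\emph{the second formula holding wherever the determinant is nonzero.}\medskip

For $\sigma\ne0$, one branch, $\Delta=0$, is exactly Lorentz invariant. Its squared mass $(\sigma^2+\tau^2)/\sigma$ has the form known for a free 2-form with mass terms of both parities \cite{BKT}.

In the vacuum, $\Delta=0$ and $\hat{\mathcal O}$ has no inverse, because of a residual gauge symmetry. Let $W$ have rank $\rho\geq1$. We diagonalize it and keep only the $\rho$ corresponding combinations of columns in $U$, so that $W$ and $G$ become $\rho\times\rho$ matrices, invertible at generic $p$. The longitudinal tensors annihilated by $U^T$ give $3-\rho$ zero modes. With $R=1-KUG^{-1}U^T$, define
\begin{equation}
D=\frac{RP^{(1)}R^T}{p^2}-KUG^{-1}W^{-1}G^{-1}U^TK .\label{vacprop}
\end{equation}
Since $\hat{\mathcal O}R=p^2P^{(1)}$ and $\hat{\mathcal O}KU=-UWG$, we get
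\begin{equation}
\hat{\mathcal O}D=P^{(1)}+\frac{KUG^{-1}U^TK}{p^2}.
\end{equation}
This is a projector of rank $3+\rho$, and hence it projects onto the range of $\hat{\mathcal O}$. Thus $iD$ is the vacuum propagator, up to residual gauge terms, and between conserved currents it reduces to $i/p^2$. For the potential \eqref{quad}, we have $U=b$, $W=4\lambda$ and $G=2(b_{\mu\nu}p^\nu)^2$. Equation~\eqref{vacprop} then reproduces the terms displayed in Ref.~\cite{Maluf} and completes them by a term proportional to $Kb\otimes Kb$.

Let us now analyze the poles for a non-null background with $\sigma\ne0$. In its adapted frame, set
\begin{equation}
q=p_0^2-p_1^2,\qquad \kappa=p_2^2+p_3^2,\qquad u=\begin{pmatrix}e\\-m\end{pmatrix},\qquad v=\begin{pmatrix}m\\e\end{pmatrix}.
\end{equation}
Then $p^2=q-\kappa$ and
\begin{equation}
G=-2\left(q\,uu^T+\kappa\,vv^T\right).\label{G}
\end{equation}

Consider first $V=V(X)$, with $w=V_{XX}$. For a conserved probe current $j$, we have $Nj=\sigma j$, and Eq.~\eqref{propagator} gives
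\begin{align}
j\cdot\hat{\mathcal O}^{-1}j&=\frac{j\cdot j}{p^2-\sigma}+\frac{w\sigma\,(B\cdot j)^2}{(p^2-\sigma)\,\mathcal D},\label{exchange}\\
\mathcal D&=(\sigma-2we^2)\,q-(\sigma+2wm^2)\,\kappa-\sigma(\sigma+2wX).\label{disp}
\end{align}
For a potential quartic in $B$, the part of $\mathcal D$ quadratic in $p$ is the effective metric of Ref.~\cite{UR}. Now take the potential \eqref{quad} and let $B$ approach a vacuum with $ad\neq0$. The pole $\mathcal D=0$ tends to
\begin{equation}
p_0^2=p_1^2-\frac{d^2}{a^2}\left(p_2^2+p_3^2\right),
\end{equation}
which is the anisotropic pole of Ref.~\cite{Maluf}. By Eq.~\eqref{exchange}, it decouples from conserved currents only at $\sigma=0$. Its growth rate for transverse momenta tends to $|d/a|\sqrt\kappa$, which is suppressed by neither $\sigma$ nor $\lambda$. If instead $e=0$ and $\kappa=0$, the same branch tends to the massive dispersion relation $p^2=4\lambda b^2$.

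For a general potential, the part of degree six of Eq.~\eqref{det} is
\begin{equation}
\mathcal P(p)=-\sigma^3p^2\det M(p),\qquad M(p)=p^2+\frac{WG}{\sigma}.
\end{equation}
Recall that $\mathcal P$ is hyperbolic with respect to $n$ if $\mathcal P(n)\ne0$ and $\mathcal P(k+sn)$ has only real roots $s$ for every real $k$. Each factor must then be hyperbolic, and the factor $p^2$ requires $n$ to be timelike.

Suppose that $\mathcal P(n)\neq0$ and that there is a nonreal root $s_0$ for some $k$. As $\ell\to\infty$, the polynomial $\ell^{-6}\det\hat{\mathcal O}(\ell k+\ell sn)$ converges to $\mathcal P(k+sn)$. The exact propagator therefore has poles at $s=s_0+o(1)$ and at the complex conjugate value. One of them describes plane waves whose growth rate is proportional to $\ell$. The linearized initial-value problem is then ill posed in the sense of Hadamard.

To factorize $\mathcal P$, we define
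\begin{equation}
\alpha=1-\frac{2u^TWu}{\sigma}=-\frac{V_{ee}}{2\sigma},\qquad
\beta=1+\frac{2v^TWv}{\sigma}=\frac{V_{mm}}{2\sigma},\qquad
\gamma=\frac{2u^TWv}{\sigma}=\frac{2\tau-V_{em}}{2\sigma}.
\end{equation}
Using Eq.~\eqref{G} and conjugating by the matrix with rows $u^T$ and $v^T$, we see that $M$ is similar to
\begin{equation}
\begin{pmatrix}\alpha q-\kappa&-\gamma\kappa\\-\gamma q&q-\beta\kappa\end{pmatrix}.\label{Mmatrix}
\end{equation}
Therefore
\begin{equation}
\det M=\alpha q^2-(1+\alpha\beta+\gamma^2)\,q\kappa+\beta\kappa^2
=\alpha\,(q-c_+^2\kappa)(q-c_-^2\kappa),\label{factor}
\end{equation}
where the last form holds for $\alpha\neq0$. This polynomial is never identically zero. The squared transverse speeds $c_-^2\le c_+^2$ are real, since the discriminant equals $(1-\alpha\beta-\gamma^2)^2+4\gamma^2$. They satisfy
\begin{equation}
c_+^2c_-^2=\frac\beta\alpha=-\frac{V_{mm}}{V_{ee}},\qquad
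c_+^2+c_-^2=\frac{1+\alpha\beta+\gamma^2}{\alpha}.\label{vieta}
\end{equation}
The splitting into two cones parallels the birefringence of nonlinear electrodynamics, whose hyperbolicity and causality were studied in Refs.~\cite{Boillat,Abalos,SPL}.

A quadratic form that is definite on a plane containing $n$ is not hyperbolic with respect to $n$. If $c^2<0$, the form $q-c^2\kappa$ has three positive directions and is positive on every timelike $n$. It is therefore positive definite on some plane containing $n$. The first relation in Eq.~\eqref{vieta} now gives:

\medskip\noindent\textbf{(F)} \emph{If $V_{ee}V_{mm}>0$ at a non-null vacuum, every sufficiently close background with $\sigma\neq0$ has $c_-^2<0$ and is hyperbolic with respect to no direction.}\medskip

This covers every non-null minimum with positive definite $W$, as well as the potential \eqref{quad} with $ad\neq0$. For positive definite $W$, Eqs.~\eqref{mass} and \eqref{vieta} also show that one squared speed diverges as $\mu^2/\sigma$ near the vacuum.

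One might hope to avoid (F) with a saddle point, a null vacuum, or a degenerate critical point such as that of a cubic potential. To treat all of these together, we first derive a necessary condition: \emph{if a non-null background with $\sigma\neq0$ is hyperbolic with respect to a future timelike $n$, then both eigenvalues of $M(n)$ are positive.}

Indeed, if $\alpha=0$, then $\kappa$ is a factor of $\mathcal P$. This is impossible, since $\kappa$ either vanishes at $n$ or is definite on a plane containing $n$. Hence $\alpha\ne0$, and $c_\pm^2\ge0$ by the argument preceding (F). Equation~\eqref{vieta} gives first $\alpha\beta\geq0$ and then $\alpha>0$. Moreover, $q-c_+^2\kappa$ is positive at $n$. For $c_+^2=0$ this is automatic, and for $c_+^2>0$ a negative value would make the form negative definite on a plane containing $n$. Thus $n$ lies in the convex cone
\begin{equation}
p_0>\sqrt{p_1^2+\max(1,c_+^2)\,\kappa}\,.
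\end{equation}
Throughout this cone $\det M>0$, and the eigenvalues of $M$ are real because $W$ is symmetric and $G$ is negative semidefinite. At $p=(1,0,0,0)$ they are $\alpha$ and $1$, by Eq.~\eqref{Mmatrix}. By continuity they are positive in the whole cone, as claimed.

Now let $b\ne0$ be any vacuum, null or not. Fix a unit future timelike $n$ and an open neighborhood $\Omega$ of $b$. We assume only that
\begin{equation}
V(X,Y_0)\ \text{is not constant on any interval}\ [X_0,X_0+\varepsilon],\quad\varepsilon>0.\label{hyp}
\end{equation}
We show in four steps that the necessary condition fails inside $\Omega$.

First, the matrix $S=-G(n)$ is twice the Gram matrix of the electric parts of $B$ and $\star B$ seen by the observer $n$. It is positive definite unless the electric and magnetic vectors of $B$ are linearly dependent. If they are dependent for $b$, with components $a$ and $d$ along a common axis, a small transverse boost produces a cross product proportional to $a^2+d^2$. Hence $\Omega$ contains a vacuum $b'$, with the same invariants as $b$, at which $S$ is positive definite.

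Second, there is a sequence $X_k\downarrow X_0$ such that $\sigma\neq0$ and $V_{XX}/\sigma\to+\infty$ at $(X_k,Y_0)$. Otherwise we would have $\partial_X(\sigma^2)\le C\sigma^2$ on some interval $[X_0,X_0+\varepsilon]$, the inequality being trivial where $\sigma=0$. Then $e^{-CX}\sigma^2$ would be nonincreasing and zero at $X_0$. It would vanish on the interval, contrary to Eq.~\eqref{hyp}.

Third, the gradients of $X$ and $Y$ at $b'$ are the independent tensors $b'$ and $\star b'$. We can therefore choose $B_k\to b'$ with invariants $(X_k,Y_0)$. At $B_k$, the matrix $M(n)=1-WS/\sigma$ is similar to
\begin{equation}
S^{1/2}\left(S^{-1}-W/\sigma\right)S^{1/2}.
\end{equation}
The upper left entry of the middle factor tends to $-\infty$, because $S^{-1}$ stays bounded. For large $k$, $M(n)$ thus has a negative eigenvalue, and this persists on an open subset of $\Omega$ where $\sigma\neq0$.

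Fourth, this open set contains a non-null tensor. Since the homogeneous polynomial \eqref{factor} is nonzero, an arbitrarily small Lorentz transformation of that tensor makes $\det M(n)\ne0$. All of these conditions are open. Where they hold, $\mathcal P(n)\neq0$ but $\mathcal P$ is not hyperbolic with respect to $n$, so it has nonreal roots. We have proved:

\medskip\noindent\textbf{(G)} \emph{Let $b\neq0$ be a vacuum of any smooth potential satisfying Eq.~\eqref{hyp}. For every inertial observer, every neighborhood of $b$ contains a nonempty open set of constant backgrounds on which the linearized equation has plane-wave solutions with real wave vectors and unbounded growth rates.}\medskip

In (G), the failure may come from a negative $c_-^2$, or from a superluminal cone for which the observer's time is inadmissible. In either case, no single choice of time serves a whole neighborhood of the vacuum. For $V=V(X)$ the first mechanism always occurs. We may then choose $b'$ with $Y\ne0$, since $Y$ is not fixed by the potential, and along the sequence $B_k$ Eq.~\eqref{disp} gives a squared speed tending to $-m^2/e^2<0$. In particular, a cubic potential does not cure the instability.

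Condition \eqref{hyp} cannot simply be dropped. For $V=-e^2=\frac12(X-\sqrt{X^2+Y^2})$, every purely magnetic tensor is a vacuum, so the potential does not fix the magnitude of $b$. In this case $\beta=0$ and $\alpha=1+\gamma^2=1+m^2/e^2$, which gives $\det M=\alpha\,q\,p^2$. This is hyperbolic with respect to every timelike direction wherever $\sigma\neq0$.

Finally, for analytic $V$, the field values in (G) also occur without an external current. In the observer's frame, regard $B$ and $H$ as independent unknowns. Evolve them with the $0jk$ components of $dB=H$, the spatial components of Eqs.~\eqref{eom} and \eqref{div}, and $dH=0$, where now $j,k=1,2,3$. These equations can be solved for all the time derivatives, since
\begin{equation}
\det\left(\partial F^{0j}/\partial B^{0k}\right)=\sigma^3\det M(n)\neq0 .
\end{equation}
The remaining components of $dB=H$ and of Eq.~\eqref{eom} are constraints, and their time derivatives vanish by the evolution equations. They hold for initial data with constant $B$, $H_{123}=0$ and $H^{k0j}=-\frac12(x^kF^{0j}-x^jF^{0k})$. The Cauchy-Kovalevskaya theorem then gives a local source-free solution through the chosen value of $B$.

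\section{Conclusion\label{concl}}

We have studied the Lorentz-violating Kalb-Ramond model with a general smooth potential. Around a non-null vacuum, localized massive modes are absent at all orders, and the field strength is that of the gauge theory. The same holds for exact solutions under the hypotheses of (B) or (C). Massive plane waves can nevertheless exist, and a null vacuum can support localized massive excitations in the linear theory. Linear solutions that carry a massive mode are subject to the quadratic constraint \eqref{obstruction}, which makes the vacuum linearization unstable.

The propagators \eqref{propagator} and \eqref{vacprop} show that the simple spectrum of the vacuum does not extend to its neighborhood. The anisotropic pole of the quadratic model couples to conserved currents as soon as the massive mode is nonzero. For every potential satisfying Eq.~\eqref{hyp}, hyperbolicity with respect to any given time direction fails arbitrarily close to the vacuum.

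These results are classical and assume flat spacetime and a gauge-invariant kinetic term. Statements (F) and (G) concern the linearized equations, and we have not followed the nonlinear development of the instability. Loop corrections, curvature couplings and additional derivative terms are not covered. The last two change the operator $\hat{\mathcal O}$ and are natural places to look for a well-posed model.

\begin{thebibliography}{99}
\bibitem{SME} D. Colladay and V. A. Kosteleck\'y, Phys. Rev. D \textbf{58}, 116002 (1998).
\bibitem{Kost} V. A. Kosteleck\'y, Phys. Rev. D \textbf{69}, 105009 (2004).
\bibitem{BFK} R. Bluhm, S.-H. Fung and V. A. Kosteleck\'y, Phys. Rev. D \textbf{77}, 065020 (2008), arXiv:0712.4119.
\bibitem{KR} M. Kalb and P. Ramond, Phys. Rev. D \textbf{9}, 2273 (1974).
\bibitem{ABK} B. Altschul, Q. G. Bailey and V. A. Kosteleck\'y, Phys. Rev. D \textbf{81}, 065028 (2010), arXiv:0912.4852.
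\bibitem{Maluf} R. V. Maluf, A. A. Ara\'ujo Filho, W. T. Cruz and C. A. S. Almeida, EPL \textbf{124}, 61001 (2018), arXiv:1810.04003.
\bibitem{AP} S. Aashish and S. Panda, \emph{Note on stability and microcausality in Lorentz violating antisymmetric tensor field}, arXiv:2009.01794.
\bibitem{Seifert} M. D. Seifert, \emph{Singular Hamiltonians in models with spontaneous Lorentz symmetry breaking}, arXiv:1903.06140.
\bibitem{Saif} M. Saif and S. Aashish, \emph{Quantizability of Lorentz-violating field theories with singular Hamiltonians}, arXiv:2601.22007.
\bibitem{Potting} R. Potting, \emph{A stable Lorentz-breaking model for an antisymmetric two-tensor}, arXiv:2311.03159.
\bibitem{Zhu} J. Zhu, H. Li and Z. Xiao, \emph{Hamiltonian constraints on spontaneous Lorentz symmetry breaking in the bumblebee model}, arXiv:2604.06271.
\bibitem{BPW} Q. G. Bailey, R. Potting and D. T. Walter-Cardona, \emph{Stability and dynamics of bumblebee models}, arXiv:2610.21066.
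\bibitem{Lyu} H.-D. Lyu, Z. Xiao, Z.-X. Yu and S. Li, \emph{Zero modes and oscillatory instabilities of a Lorentz-violating Kalb-Ramond field on a Schwarzschild background}, arXiv:2609.39936.
\bibitem{UR} K. \.I. \"Unl\"ut\"urk and F. M. Ramazano\u{g}lu, \emph{Aspects of time evolution in $p$-form field theories}, arXiv:2406.15321.
\bibitem{EP} C. A. Escobar and R. Potting, \emph{Degenerate behavior in nonlinear vacuum electrodynamics}, arXiv:2004.01852.
\bibitem{BGPV} R. Bluhm, N. L. Gagne, R. Potting and A. Vrublevskis, Phys. Rev. D \textbf{77}, 125007 (2008), arXiv:0802.4071.
\bibitem{Lee} H.-C. Lee, Amer. J. Math. \textbf{65}, 433 (1943).
\bibitem{BKT} W. Barker, G. K. Karananas and H. Tu, \emph{The particle spectra of parity-violating theories: A less radical approach and an upgrade of PSALTer}, arXiv:2506.02111.
\bibitem{Boillat} G. Boillat, J. Math. Phys. \textbf{11}, 941 (1970).
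\bibitem{Abalos} F. Abalos, F. Carrasco, \'E. Goulart and O. Reula, \emph{Nonlinear electrodynamics as a symmetric hyperbolic system}, arXiv:1507.02262.
\bibitem{SPL} G. O. Schellstede, V. Perlick and C. L\"ammerzahl, \emph{On causality in nonlinear vacuum electrodynamics of the Pleba\'nski class}, arXiv:1604.02545.
\end{thebibliography}

\end{document}
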